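\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sl}{\mathbb S_\lambda}
\newcommand{\sL}{\mathsf L}
\newcommand{\sH}{\mathsf H}
\newcommand{\sM}{\mathsf M}
\newcommand{\ep}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}

\title{Nonlinear Fokker--Planck equations and density dependent SDEs with measurable diffusion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove weak existence, for every initial law, for the McKean--Vlasov SDE
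$$dX(t)=b\big(t,X(t),u(t,X(t))\big)dt+\sqrt2\,\sigma\big(t,X(t),u(t,X(t))\big)dW(t)$$
on $\R^d$, where $u(t,\cdot)$ is the density of $X(t)$ and $b,\sigma$ are only measurable in $(t,x)$. The matrix $r\sigma\sigma^T(t,x,r)$ may depend on the density $r$ in a fully anisotropic way, parabolicity may fail at one value of $r$, and the drift may be bounded by a function in $L^{d+1}+L^\infty$. If this matrix is a scalar multiple of a matrix independent of $r$, we allow every continuous, strictly increasing nonlinearity that is $O(r)$ at zero and grows like $r^m$, $m>1-1/d$. Examples show that the exponent $1-1/d$ cannot be lowered and that strict monotonicity cannot simply be replaced by monotonicity. The proof rests on a rigidity property of Young measures.\medskip\\
{\bf Keywords:} Fokker--Planck equation, McKean--Vlasov SDE, measurable coefficients, Young measure, Muckenhoupt weight.\\
{\bf Mathematics Subject Classification (2020):} 60H10, 35Q84, 35K65, 35R05.
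\end{abstract}

\section{Introduction}

Let $T\in(0,\infty)$, $\Pi=(0,T)\times\R^d$, and let $\mu_0$ be a probability measure on $\R^d$. We study the distribution dependent stochastic differential equation (DDSDE)
\begin{equation}\label{sde}
\begin{aligned}
&dX(t)=b\big(t,X(t),u(t,X(t))\big)dt+\sqrt2\,\sigma\big(t,X(t),u(t,X(t))\big)dW(t),\\
&\mathcal L_{X(0)}=\mu_0,\qquad \mathcal L_{X(t)}=u(t,x)dx\ \text{ for a.e. }t\in(0,T).
\end{aligned}
\end{equation}
Here $\mathcal L$ stands for the law, and $b,\sigma$ are Borel functions on $\Pi\times[0,\infty)$ with values in $\R^d$ and $\R^{d\times d}$. Write $z=(t,x)$ and
$$a=\sigma\sigma^T,\qquad A(z,r)=r\,a(z,r),\qquad B(z,r)=r\,b(z,r).$$
The nonlinear Fokker--Planck equation (FPE) associated with \eqref{sde} is
\begin{equation}\label{fpe}
\partial_tu=D^2\!:\!A(z,u)-\dv B(z,u),\qquad u(0)=\mu_0,
\end{equation}
where $D^2\!:\!A=\sum_{i,j}D^2_{ij}A_{ij}$.

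Barbu and R\"ockner \cite[Theorem 4.1]{BR20} obtained weak solutions of \eqref{sde} by solving \eqref{fpe} and applying the superposition principle. Their coefficients are bounded and independent of $t$, with $a\in C^2$ and $b\in C^1$, and $\mu_0$ has a density. They assume either that $\partial_rA\ge\gamma I$ with $\gamma>0$ and $\nabla_xa$ is bounded, or that $\partial_rA\ge0$ and the coefficients do not depend on $x$.

Later work treats scalar diffusion with measures as initial data \cite{BR21}, with time dependence \cite{BR23a} and with degeneracy \cite{BR23b}, rough drifts \cite{HRZ,W}, and recently $A=\beta(x,r)S(x)$ with $S$ smooth \cite{BLR}. In all these papers the diffusion matrix has some regularity in $x$. For coefficients that do not depend on the law, no regularity is needed: bounded measurable uniformly elliptic $a$ and $b\in L^{d+1}$ suffice for weak existence \cite{K80,GM,K21}.

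We extend the latter theorem to \eqref{sde}. The simplest case of our main result, Theorem \ref{main}, reads as follows.

\medskip
{\it Let $a,b$ be bounded, Borel in $(t,x)$ and continuous in $r$. Suppose that $\partial_rA$ is continuous in $r\ge0$ and $\partial_rA\ge\gamma I$. Then \eqref{sde} has a weak solution for every $\mu_0$.}
\medskip

Thus the parabolicity condition of \cite{BR20} is enough, and no regularity in $(t,x)$ is required. The full theorem also covers unbounded drifts, degenerate matrices, and porous medium and fast diffusion nonlinearities. It contains both cases of \cite[Theorem 4.1]{BR20}. On the other hand, the degenerate condition $\partial_rA\ge0$ of \cite{BR20} is not enough for measurable coefficients, even if $a$ is smooth and uniformly elliptic (Proposition \ref{flat}). The cases that we leave open are listed in Remark \ref{open}.

With measurable coefficients there is no gradient estimate for $u$, and translations of solutions cannot be compared. We show instead that approximate solutions cannot oscillate. After a blow-up, oscillations are described by a measure $\nu$ on the set of values of the density. The main observation is that the logarithm of the distance from the solution to an endpoint of the range of $\nu$ lies, up to a small error, in BMO. This lets us pass, with small mean oscillation, from a linear operator near that endpoint to Pucci's operator far from it. The resulting equation has $W^{1,2}_p$ solutions, and they are the test functions that exclude oscillation.

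Several ingredients come from earlier work. The blow-up of Young measures follows Fonseca and M\"uller \cite{FM}. The Muckenhoupt property of nonnegative adjoint solutions is due to Bauman \cite{Ba}, Fabes and Stroock \cite{FS} and, in the parabolic case, Escauriaza \cite{E}. Related estimates for fields close to a cone are in \cite{GRS}. The use of the periodic Monge--Amp\`ere equation in Section \ref{ssc} is a parabolic variant of an argument of Serre \cite{S}; see also \cite{DST}.

\medskip\noindent{\bf Notations.} We denote by $|\cdot|_p$ the norm of $L^p(\R^d)$ and by $p'$ the conjugate exponent. Symmetric matrices are ordered as quadratic forms, $M:P={\rm tr}(MP)$, and $\Sl$ is the set of symmetric matrices between $\lambda I$ and $\lambda^{-1}I$. For a pair $V=(v,M)$ of a scalar and a symmetric matrix field, and for a function $\phi$, we put
$$\sL V=\partial_tv-D^2\!:\!M,\qquad \sH\phi=(\partial_t\phi,D^2\phi),$$
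so that $\int V\cdot\sH\phi=-\langle \sL V,\phi\rangle$ for test functions $\phi$. Pucci's operators are
$$\mathcal M^-(P)=\min_{S\in\Sl}S:P,\qquad \sM\phi=\partial_t\phi+\mathcal M^-(D^2\phi).$$
They are superadditive. A cylinder is a ball for the parabolic norm $\|z\|=\max(|t|^{1/2},|x|)$, and $Q_\varrho=\{\|z\|<\varrho\}$. The space BMO, the Muckenhoupt classes and the uncentered maximal function $h^*$ refer to cylinders. Finally, $K=(-\frac12,\frac12)^{1+d}$ and $\T=\R^{1+d}/\mathbb Z^{1+d}$.

\section{From FPEs to DDSDEs: scheme and tools}\label{s2}

A {\it probability solution} of \eqref{fpe} is a weakly continuous curve $(\mu_t)_{0\le t\le T}$ of probability measures starting at $\mu_0$ such that $\mu_t=u(t,x)dx$ for a.e.\ $t$, the functions $A(\cdot,u)$ and $B(\cdot,u)$ are in $L^1(\Pi)$, and
\begin{equation}\label{weak}
\int\varphi\,d\mu_t-\int\varphi\,d\mu_0=\int_0^t\!\!\int\big(A(z,u):D^2\varphi+B(z,u)\cdot\nabla\varphi\big)dz
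\end{equation}
for all $\varphi\in C_0^\infty(\R^d)$ and $t\le T$.

Such a curve solves the linear FPE with coefficients $a(z,u(z))$, $b(z,u(z))$. By the superposition principle \cite[Theorem 2.5]{Tr}, it is the curve of marginals of a solution of the corresponding martingale problem. By \cite[Theorem 4.5.2]{SV}, it is therefore the curve of marginals of a weak solution of \eqref{sde}. Conversely, for bounded coefficients, It\^o's formula shows that the marginals of a weak solution of \eqref{sde} form a probability solution.

We use two results on nondivergence operators. The first is Krylov's estimate \cite[Lemma 5.1]{K86}, in the form of \cite[Lemma 4.1]{K21}. If $X$ is an It\^o process with drift $b_t$ and covariation $2a_tdt$, then for Borel $f\ge0$
$$\mathbb E\!\int_0^T\!(\det a_t)^{\frac1{d+1}}f(t,X_t)dt\le N(d)\Big[\mathbb E\!\int_0^T\!{\rm tr}\,a_tdt+\Big(\mathbb E\!\int_0^T\!|b_t|dt\Big)^2\Big]^{\frac d{2d+2}}\|f\|_{L^{d+1}}.$$
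By superposition and duality, every probability solution thus satisfies
\begin{equation}\label{kry}
\int_\Pi\big(u\det A(z,u)\big)^{1/d}\le N(d)\Big[\Big(\int_\Pi|A(z,u)|\Big)^{1/2}+\int_\Pi|B(z,u)|\Big].
\end{equation}

The second is a special case of a theorem of Dong, Krylov and Li \cite[Theorem 1.1]{DKL}. Call a function $F(P)$ a {\it Bellman function} if it is the minimum of $S:P$ over a nonempty closed subset of $\Sl$.

\begin{proposition}\label{dkl}
Let $p>d+2$, $\lambda\in(0,1)$, and let $Q$ be a cylinder. There are $\ep_0,N>0$ with the following property. Let $F(z,\cdot)$ be a Bellman function depending measurably on $z\in\R^{1+d}$. Assume that for each cylinder $Q'$ there is a Bellman function $\bar F$ with
$$\int_{Q'}\sup_{|P|=1}|F(z,P)-\bar F(P)|\,dz\le\ep_0|Q'|.$$
Then, for each $f\in L^p(Q)$, the equation $\partial_t\phi+F(z,D^2\phi)=f$ has a solution $\phi\in W^{1,2}_p(Q)$ vanishing on the top and the lateral boundary of $Q$, and $\|\phi\|_{W^{1,2}_p}\le N\|f\|_{L^p}$.
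\end{proposition}

Since $p>d+2$, the maps $\phi\mapsto\phi$ and $\phi\mapsto\nabla\phi$ are compact from $W^{1,2}_p(Q)$ to $C(\bar Q)$. Moreover, the Aleksandrov--Krylov maximum principle holds in this space for operators with measurable uniformly elliptic coefficients.

\section{Existence for the nonlinear FPE}

For a continuous matrix function $A$ on $[0,\infty)$, put
$$A[r,s]=\frac{A(r)-A(s)}{r-s},\qquad r\ne s.$$
A value $k\in[0,\infty)$ is {\it right regular} if $A[r,s]$ has a positive definite limit as $r,s\downarrow k$. A value $k\in(0,\infty]$ is {\it left regular} if the same holds as $r,s\uparrow k$. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] $a$ and $b$ are continuous in $r\in(0,\infty)$. There are $m>1-1/d$, constants $\gamma,\Lambda,r_0>0$ and $g\in L^{q_0'}(\Pi)$, where $q_0=\min(m,1)+1/d$, such that
$$a(z,r)\le\Lambda(1+r)^{m-1}I,\qquad |b(z,r)|\le\Lambda+g(z),$$
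and $a(z,r)\ge\gamma r^{m-1}I$ for $r\ge r_0$.
\item[(H2)] For a.e.\ $z$, $A(z,\cdot)$ is nondecreasing, and $B(z,\cdot)$ is affine on every interval on which $A(z,\cdot)$ is constant.
\item[(H3)] For a.e.\ $z$, one of the following holds.
\begin{itemize}
\item[(a)] $m=1$, and there is $r_*=r_*(z)\in[0,\infty]$ such that every $k<r_*$ is right regular and every $k\in(r_*,\infty]$ is left regular for $A(z,\cdot)$.
\item[(b)] $A(z,r)=\beta(z,r)S(z)$, with $\beta$ scalar and $S(z)$ positive definite.
\end{itemize}
\end{itemize}
For $m\ge1$ we have $q_0'=d+1$. The condition on $B$ in (H2) is void if $A(z,\cdot)$ is strictly increasing. No uniformity in $z$ is asked in (H3), and (b) always holds if $d=1$.

For $m=1$, condition (a) holds with $r_*=\infty$ if $A(z,\cdot)$ is piecewise $C^1$ on $[0,\infty)$ with positive definite one-sided derivatives. It holds with $r_*=0$ if $\partial_rA$ is continuous and positive definite on $(0,\infty)$ and has a limit at infinity. A degenerate anisotropic example is
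$$a(t,x,r)=\sum_{i=1}^n\frac{r^{k_i}}{1+r^{k_i}}\,\sigma_i(t,x)\sigma_i(t,x)^T,\qquad k_i>0,$$
where the vector fields $\sigma_i$ are bounded and measurable, and $\sum_i\sigma_i\sigma_i^T$ is uniformly elliptic.

For coefficients independent of $x$ we also consider the following hypothesis.
\begin{itemize}
\item[(H$'$)] $a=a(t,r)$ and $b=b(t,r)$ are bounded and continuous in $r\in(0,\infty)$, and $A(t,\cdot)$ is nondecreasing.
\end{itemize}

\subsection{Rigidity of Young measures}\label{ssc}

In this subsection and the next, $A$ is a continuous nondecreasing matrix function of $r\ge0$ alone, with $A(0)=0$. We call a probability measure $\nu$ on $[0,\infty)$ {\it admissible} for $A$ if there are smooth fields $V_j=(v_j,M_j)$ and $B_j$ on $K$ such that
\begin{gather}
v_j\ge0,\quad M_j\ge0,\quad (V_j)\text{ is bounded in $L^q(K)$ for some }q>1,\label{ad1}\\
\sL V_j=\dv B_j,\qquad B_j\to0\text{ in }L^1(K),\label{ad2}\\
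f(V_j)\wto\int f(r,A(r))\,\nu(dr)\quad\text{in }L^1(K)\label{ad3}
\end{gather}
for every continuous $f$ with compact support. By \eqref{ad1}, the convergence \eqref{ad3} extends to continuous $f$ of at most linear growth. In particular,
$$V_j\wto\bar V=(\bar v,\bar A):=\int(r,A(r))\,\nu(dr).$$
Let $J$ be the convex hull of $\supp\nu$.

\begin{proposition}\label{rig}
Let $\nu$ be admissible for $A$.
\begin{itemize}
\item[\rm(i)] If $A=\beta S$, with $\beta$ scalar and $S$ constant and positive definite, then $A$ is constant on $J$.
\item[\rm(ii)] If $A(r)\le\Lambda rI$ for all $r$, $A(r)\ge\gamma rI$ for $r\ge r_0$, and $A$ has the regularity stated in {\rm(H3)(a)}, then $\nu$ is a Dirac measure.
\end{itemize}
\end{proposition}

Both parts begin with a cutoff. For $\zeta\in C_0^\infty(K)$ with $0\le\zeta\le1$, regard
$$U_j=(1-\zeta)\bar V+\zeta V_j$$
as a smooth field on $\T$. Its two components are nonnegative, and $U_j\wto\bar V$. We have
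\begin{equation}\label{cut}
\sL U_j=f_j+\dv h_j,
\end{equation}
where
\begin{align*}
f_j&=(v_j-\bar v)\partial_t\zeta+(M_j-\bar A):D^2\zeta-B_j\cdot\nabla\zeta,\\
h_j&=\zeta B_j-2(M_j-\bar A)\nabla\zeta.
\end{align*}
Each of $f_j,h_j$ is the sum of a weakly null sequence in $L^q$ and a strongly null sequence in $L^1$. In particular, they are equi-integrable.

\medskip\noindent{\bf Proof of Proposition \ref{rig}(i).} Write $U_j=(w_j,N_j)$, and let $\T^d$ be the spatial torus. For $\chi\in C^\infty(\T^d)$, the functions $t\mapsto\int w_j\chi\,dx$ have equi-integrable derivatives, by \eqref{cut}. Hence they converge uniformly to $\bar v\int\chi$. In particular, $\kappa_j(t):=\int w_j\,dx\to\bar v$ uniformly. Fix $0<\ep<1/(1+\bar v)$. For large $j$ and each $t$,
$$\eta_j=1+\ep(w_j-\kappa_j)$$
is a smooth positive probability density on $\T^d$, and $\eta_j(t)\to1$ weakly as measures.

Put $P=S^{-1}$. By Y.~Y.~Li's theorem \cite[Theorem 2.2]{Li}, for each $t$ there is a unique $\phi_j(t,\cdot)\in C^\infty(\T^d)$ with mean zero such that
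$$P+D^2\phi_j>0,\qquad \det(P+D^2\phi_j)=\eta_j\det P.$$
The implicit function theorem shows that $\phi_j$ is smooth on $\T$. Periodicity and $D^2\phi_j\ge-P$ give $|\phi_j|+|\nabla\phi_j|\le C(P)$.

We need two identities, which follow from the fact that $\cof(P+sD^2\phi_j)$ is divergence free. The first is
$$\frac d{dt}\int_0^1\!\!\int_{\T^d}\phi_j\det(P+sD^2\phi_j)\,dx\,ds=\det P\int_{\T^d}\eta_j\,\partial_t\phi_j\,dx.$$
Integrating over a period and using $\int\partial_t\phi_j\,dx=0$, we get $\int_\T w_j\partial_t\phi_j=0$. The second is
$$\det P\int_{\T^d}(1-\eta_j)\phi_j=\int_0^1\!\!\int_{\T^d}\cof(P+sD^2\phi_j)\nabla\phi_j\cdot\nabla\phi_j.$$
Since $P+sD^2\phi_j\ge(1-s)P$, its right side is at least $c\int|\nabla\phi_j|^2dx$. Its left side tends to $0$ for each $t$, because the functions $\phi_j(t,\cdot)$ lie in a compact subset of $C(\T^d)$. Thus $\phi_j$ and $\nabla\phi_j$ tend to $0$ boundedly and in measure. Testing \eqref{cut} with $\phi_j$ now gives $\int_\T N_j:D^2\phi_j\to0$.

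By the inequality of the arithmetic and geometric means,
$$d\,(\eta_j\det P\det N_j)^{1/d}\le N_j:(P+D^2\phi_j).$$
The integral of the right side over $\T$ tends to $\bar A:P=d\int\beta\,d\nu$. On the left we integrate only over $\{\zeta=1\}$, where $U_j=V_j$, and use \eqref{ad3} and the nonnegativity of the integrand. Letting then $\{\zeta=1\}$ exhaust $K$, we obtain
$$\int\beta(r)\big[(1+\ep(r-\bar v))^{1/d}-1\big]\nu(dr)\le0.$$
After division by $\ep$, the integrand is at least $-\bar v\beta(r)$, which is integrable. Fatou's lemma gives $\int\beta(r)(r-\bar v)\,d\nu\le0$, that is,
$$\int(\beta(r)-\beta(\bar v))(r-\bar v)\,\nu(dr)\le0.$$
As $\beta$ is continuous and nondecreasing, it equals $\beta(\bar v)$ on $\supp\nu$, and hence on $J$.\eop

\subsection{Rigidity in the anisotropic case}

The proof of Proposition \ref{rig}(ii) requires three lemmas. Throughout, $\lambda\in(0,1)$, $q>1$, and $p>\max(d+2,q')$ is fixed in terms of $d$ and $q$.

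\begin{lemma}\label{bar}
There are $N>d/2$, $C>0$ and $\psi\in C^\infty(\R^{1+d})$, depending only on $d$ and $\lambda$, such that $\psi$ is parabolically homogeneous of degree $-2N$ outside $Q_1$ and
$$\sM\psi\ge1_{Q_3}-C1_{Q_1}.$$
\end{lemma}

\pf Let $\kappa=1/(4\lambda)$ and $N>d/(2\lambda^2)$. Put $\psi_1=(-t)^{-N}e^{\kappa|x|^2/t}$ for $t<0$, and $\psi_1=0$ for $t\ge0$. This function is smooth away from the origin. For $t<0$,
$$\sM\psi_1\ge\Big(\frac{N-2\kappa d/\lambda}{|t|}+\frac{(4\kappa^2\lambda-\kappa)|x|^2}{t^2}\Big)\psi_1>0.$$
Next let $\kappa'>4(N+1)/\lambda$. Choose $\psi_2$ smooth away from the origin, homogeneous of degree $-2N$, and equal to $-(\kappa't+|x|^2)^{-N}$ near $\{t\ge0\}\setminus\{0\}$. For $t\ge0$, $z\ne0$,
$$\sM\psi_2\ge N\big(\kappa'-4(N+1)/\lambda\big)(\kappa't+|x|^2)^{-N-1}>0.$$
On the compact set $\{\|z\|=1\}$, the function $\sM\psi_2$ is therefore positive in a neighborhood of $\{t\ge0\}$, and $\sM\psi_1$ has a positive lower bound outside this neighborhood. By superadditivity and homogeneity, $\sM(L\psi_1+\psi_2)>0$ away from the origin if $L$ is large. Multiply $L\psi_1+\psi_2$ by a smooth function that vanishes near $0$ and equals $1$ outside $Q_{1/2}$, and then by a large constant.\eop

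\begin{lemma}\label{bmo}
Let $Z$ be a smooth field on $\T$ with $\sL Z=0$. Suppose that
$$Z=(w,\hat aw)+E,\qquad w\ge0,\quad \hat a(z)\in\Sl,\quad E\in L^q(\T).$$
Extend these functions periodically and put $e=((|E|^q)^*)^{1/q}$. Then, for all $\delta>0$,
$$\|\log(w+e+\delta)\|_{\rm BMO}\le C_0=C_0(d,\lambda,q).$$
\end{lemma}

\pf Let $s=p'<q$ and $W=w+e+\delta$. We claim that
\begin{equation}\label{rh}
\Big(\frac1{|2Q|}\int_{2Q}W^s\Big)^{1/s}\le\frac C{|Q|}\int_QW
\end{equation}
for every cylinder $Q$, where $2Q$ is the concentric cylinder of twice the radius. The argument uses only the boundedness of $Z$ and not its period, so after a parabolic rescaling we may take $Q=Q_1$.

Let $f\ge0$ be supported in $Q_2$, with $\|f\|_{L^p}=1$. Solve $\sM\phi=f$ in $Q_3$ by Proposition \ref{dkl}, and take $\zeta\in C_0^\infty(Q_3)$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_2$. Since $|\phi|+|\nabla\phi|\le C$, we have $\sM(\zeta\phi)\ge f-C_11_{Q_3}$. With $\psi$ from Lemma \ref{bar}, the function $\chi=\zeta\phi+C_1\psi$ satisfies
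$$\sM\chi\ge f-C1_{Q_1}.$$
As $Z$ is bounded and $2N>d$, a cutoff at infinity shows that $\int Z\cdot\sH\chi=0$. Since $(w,\hat aw)\cdot\sH\chi\ge w\,\sM\chi$, it follows that
$$\int wf\le C\int_{Q_1}w+C\|E\|_{L^s(Q_3)}+C\int|E|(1+\|z\|)^{-2N-2}dz.$$
The last two terms are at most $C\inf_{Q_1}e$, because $2N+2>d+2$. By duality,
$$\|w\|_{L^s(Q_2)}\le C\int_{Q_1}(w+e).$$
Since $s/q<1$, the Coifman--Rochberg inequality \cite{CR} gives $\|e\|_{L^s(Q_2)}\le C\inf_{Q_2}e\le C\int_{Q_1}e$. This proves \eqref{rh}.

By \eqref{rh}, $W$ is a doubling weight that satisfies a reverse H\"older inequality. Such a weight belongs to a Muckenhoupt class, and its logarithm lies in BMO, with bounds that depend only on $d$, $s$ and the constant in \eqref{rh}; see \cite[Chapter I]{ST}.\eop

\begin{lemma}\label{sign}
There is $\ep_1=\ep_1(d,\lambda,q)>0$ with the following property. Let
$$Z_j=(y_j,\hat a_jy_j)+E_j,\qquad \hat a_j(z)\in\Sl,$$
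be smooth solutions of $\sL Z_j=0$ on $\R^{1+d}$. Assume that, in $L^q(Q_1)$,
$$E_j\to0,\qquad Z_j\wto(\bar y,\bar M),\qquad y_j^-\wto c,$$
where the limits are constant, $\bar y>0$, and $\bar M$ is positive definite. Assume also that there are $S\in\Sl$ and $\theta_j:\R^{1+d}\to[0,1]$ such that
\begin{gather*}
\|\theta_j\|_{\rm BMO}\le\ep_1,\qquad |\hat a_j-S|\le\ep_1\text{ on }\{\theta_j<1\},\\
|Q_1\cap\{y_j<0,\ \theta_j>0\}|\to0.
\end{gather*}
Then $c=0$.
\end{lemma}

\pf Consider the Bellman functions
$$F_j(z,P)=(1-\theta_j(z))\,\hat a_j(z):P+\theta_j(z)\mathcal M^-(P).$$
On a cylinder where $\theta_j$ has mean $\bar\theta$, the mean deviation of $F_j$ from $(1-\bar\theta)S:P+\bar\theta\mathcal M^-(P)$ is at most $C\ep_1$. For small $\ep_1$, Proposition \ref{dkl} therefore gives a bounded sequence $\phi_j$ in $W^{1,2}_p(Q_1)$, with zero values on the top and the lateral boundary, such that
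$$\partial_t\phi_j+F_j(z,D^2\phi_j)=-1_{\{y_j<0\}}.$$
By the maximum principle, $\phi_j\ge0$. Along a subsequence, $\phi_j\wto\phi\ge0$ in $W^{1,2}_p(Q_1)$, and $\phi_j$, $\nabla\phi_j$ converge uniformly.

We have $\hat a_j:P\ge F_j(z,P)$ everywhere, with equality where $\theta_j=0$. Hence
$$(y_j,\hat a_jy_j)\cdot\sH\phi_j\ge y_j^-\quad\text{outside }\{y_j<0,\ \theta_j>0\}.$$
Both sides are equi-integrable, since $1/p+1/q<1$. Thus, for $0\le\zeta\in C_0^\infty(Q_1)$,
$$\liminf_j\int\zeta\,Z_j\cdot\sH\phi_j\ge c\int\zeta.$$
Write $\sH(\zeta\phi_j)=\zeta\sH\phi_j+R(\phi_j)$. The remainder involves only $\phi_j$ and $\nabla\phi_j$, so it converges uniformly. As $Z_j$ and the constant $\bar Z=(\bar y,\bar M)$ are annihilated by $\sL$,
$$\int\zeta\,Z_j\cdot\sH\phi_j=-\int Z_j\cdot R(\phi_j)\longrightarrow-\int\bar Z\cdot R(\phi)=\int\zeta\,\bar Z\cdot\sH\phi.$$
Therefore $\bar y\,\partial_t\phi+\bar M:D^2\phi\ge c\ge0$ a.e. The maximum principle gives $\phi\le0$. Hence $\phi=0$ and $c=0$.\eop

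\noindent{\bf Proof of Proposition \ref{rig}(ii).} We first construct exact periodic solutions. We may assume that $q<(d+2)/(d+1)$. Let $G$ solve $(\partial_t-\Delta)G=\delta_0-1$ on $\T$. Up to a smooth function, $G$ is the heat kernel near the origin, and it is smooth elsewhere. Thus $G,\nabla G\in L^q(\T)$, so convolution with these kernels is compact on $L^q(\T)$ and bounded from $L^1(\T)$ to $L^q(\T)$. By \eqref{cut},
$$\xi_j=G*\sL U_j\to0\quad\text{in }L^q(\T).$$
Since $\sL U_j$ has mean zero, $Z_j=U_j-(\xi_j,\xi_jI)$ is a smooth solution of $\sL Z_j=0$ on $\T$. We now let $\zeta=\zeta_j$ tend to $1$ sufficiently slowly. Then $Z_j$ is bounded in $L^q(\T)$, and $Z_j-V_j\to0$ in measure.

Let $w_j(z)$ be the point of $J$ nearest to $v_j(z)$, extended periodically. By \eqref{ad3}, the difference $V_j-(w_j,A(w_j))$ tends to $0$ in measure, and it is bounded in $L^q$ because $A$ grows linearly. Decreasing $q>1$, we obtain
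\begin{equation}\label{per}
\sL Z_j=0,\qquad Z_j=(w_j,A(w_j))+E_j,\qquad E_j\to0\text{ in }L^q(\T).
\end{equation}
Moreover, $f(w_j)\wto\int f\,d\nu$ in $L^q_{\rm loc}$ for continuous $f$ of at most linear growth.

Suppose that $J$ has endpoints $\alpha<\omega\le\infty$. Then $\alpha<r_*$ or $\omega>r_*$. So $\alpha$ is right regular or $\omega$ is left regular. Denote the corresponding limit of difference quotients by $S$, and set $A[k,k]=S$.

\smallskip\noindent{\it Case 1: $\omega=\infty$ is left regular.} Choose $\lambda$ such that $S$ is an interior point of $\Sl$. As $k\to\infty$, we have $A[k,r]\to S$ uniformly in $r\ge0$. Indeed, for large $r$ this is left regularity, and for $r\le R$ it follows from
$$A(k)-A(r)=(k-R)A[k,R]+O(R).$$
For large $k$ we also have $k>\bar v$, and $A(k)-\bar A$ is positive definite. Apply Lemma \ref{sign} to $(k,A(k))-Z_j$, with $y_j=k-w_j$, $\hat a_j=A[k,w_j]$ and $\theta_j=0$. It gives $\int(r-k)^+d\nu=0$, contrary to $\omega=\infty$.

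\smallskip\noindent{\it Case 2: the regular endpoint is finite.} If it is $\alpha$, replace $w_j$, $A(r)$, $Z_j$ by
$$w_j-\alpha,\qquad A(\alpha+r)-A(\alpha),\qquad Z_j-(\alpha,A(\alpha)).$$
If it is $\omega$, replace them by
$$\omega-w_j,\qquad A(\omega)-A(\omega-r),\qquad (\omega,A(\omega))-Z_j.$$
Transform $\nu$ and $J$ accordingly. Then \eqref{per} still holds, $0=\min\supp\nu$ is right regular, and $A$ is nondecreasing on $J$ with $A(0)=0$.

There are $\ell_0>0$ and $\lambda$ such that
\begin{equation}\label{chord}
A[k,r]\in\Sl\qquad\text{for all }k\in[0,\ell_0],\ r\in J.
\end{equation}
To see this, choose $\ell_0$ so that $2\ell_0\in J$ and all difference quotients on $[0,2\ell_0]$ are close to $S$. For $r\ge2\ell_0$, use $A(r)-A(k)\ge A(2\ell_0)-A(\ell_0)>0$ and, if $J$ is unbounded, the linear upper and lower bounds on $A$ at infinity. In particular, $\bar v>0$ and $\bar A\ge\lambda\bar vI$.

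Lemma \ref{bmo} applies to \eqref{per} with $\hat a=A[0,w_j]$. Let $e_j$ be the function $e$ associated with $E_j$. By periodicity and the weak type $(1,1)$ inequality, $e_j\to0$ locally in measure. Choose $\ell\in(0,\ell_0]$ such that $|A[k,r]-S|\le\ep_1$ for $k,r\in[0,\ell]$. Then choose $\delta\in(0,\ell/3)$ so small that
$$\frac{2C_0}{\log(\ell/3\delta)}\le\ep_1,\qquad \delta<\bar v,\qquad \bar A-A(\delta)\text{ is positive definite}.$$
Define
$$\theta_j=\min\bigg\{1,\ \frac{\log^+\big((w_j+e_j+\delta)/3\delta\big)}{\log(\ell/3\delta)}\bigg\},\qquad y_j=w_j-\delta,\qquad \hat a_j=A[\delta,w_j].$$
By Lemma \ref{bmo}, $\|\theta_j\|_{\rm BMO}\le\ep_1$. Where $\theta_j<1$ we have $w_j<\ell$, so $|\hat a_j-S|\le\ep_1$. Where $y_j<0$ and $\theta_j>0$ we have $e_j>\delta$, and this part of $Q_1$ has measure tending to $0$. In view of \eqref{chord}, Lemma \ref{sign} applies to $Z_j-(\delta,A(\delta))$. It gives $\int(\delta-r)^+d\nu=0$, contrary to $0\in\supp\nu$.\eop

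\subsection{Existence for FPEs with measurable coefficients}

\begin{theorem}\label{t1}
Assume {\rm(H1)--(H3)}. For every probability measure $\mu_0$, equation \eqref{fpe} has a probability solution, with $u\in L^{q_0}(\Pi)$.
\end{theorem}

\pf {\it Step 1: approximation.} Changing the coefficients on a null set of points $z$, we may assume that the hypotheses hold for every $z\in\Pi$. Outside $\Pi$ put $b=0$, $g=0$ and $a(z,\cdot)=a(z_1,\cdot)$, for a fixed $z_1\in\Pi$. Let $\tau_n(r)=\min\{n,\max\{r,1/n\}\}$, and let $\rho$ be a standard mollifier supported in the unit ball of $\R^{1+d}\times\R$. For $r\in\R$ set
$$a_n(z,r)=\frac1nI+\int a\big(z-y/n,\tau_n(e^{s/n}r)\big)\rho(y,s)\,dy\,ds.$$
Define $b_n$ in the same way, without the first term, and let $A_n=ra_n$, $B_n=rb_n$.

The functions $a_n,b_n$ are smooth, have bounded derivatives of all orders, and are independent of $r$ for $r\le1/(en)$ and for $r\ge en$. By monotonicity of $A$, we have $\partial_rA_n\ge I/n$. Moreover $|b_n|\le\Lambda+g_n$, where the mollifications $g_n$ of $g$ converge in $L^{q_0'}$. By Lebesgue's differentiation theorem for functions with values in $C([1/R,R])$, and by (H1) for small $r$, for a.e.\ $z$ we have
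\begin{equation}\label{conv}
A_n(z,\cdot)\to A(z,\cdot),\quad B_n(z,\cdot)\to B(z,\cdot)\quad\text{locally uniformly on }[0,\infty).
\end{equation}

Let $u_{0,n}\in L^1\cap L^\infty$ be mollifications of $\mu_0$. For $v\in L^2(0,T;L^2_{\rm loc})$, the linear problem
$$\partial_tu=\dv\big(\partial_rA_n(z,v)\nabla u+(\dv_xa_n-b_n)(z,v)\,u\big),\qquad u(0)=u_{0,n},$$
has a unique solution in $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$. It is nonnegative, and its norm is bounded independently of $v$. The map $v\mapsto u$ has relatively compact range in $L^2(0,T;L^2_{\rm loc})$ by the Aubin--Lions lemma, and it is continuous by uniqueness. The Schauder--Tychonoff theorem gives a fixed point $u_n$, which solves \eqref{fpe} with $A_n,B_n,u_{0,n}$.

For $\psi_R=\exp(-\sqrt{1+|x|^2}/R)$ and $R\ge1$, we have $|\frac d{dt}\int u_n\psi_R|\le C_nR^{-1}\int u_n\psi_R$. Letting $R\to\infty$ shows that $|u_n(t)|_1=1$. So $u_n$ is a probability solution.

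\smallskip\noindent{\it Step 2: estimates.} Let $r_1=e\max(r_0,1)$ and $n\ge r_1$. For $r\le r_1$ the matrices $a_n$ are uniformly bounded. For $r\ge r_1$ their eigenvalues are comparable to $\min(r,n)^{m-1}$, uniformly in $n$. With $q_1=1+1/(d\max(m,1))$, this gives
$$r^{q_0}+|A_n|+|A_n|^{q_1}\le C\big(r+(r\det A_n)^{1/d}\big),\qquad r\ge0.$$
The number $Y_n=\int_\Pi(u_n\det A_n(z,u_n))^{1/d}$ is finite, because $u_n\in L^1(\Pi)\cap L^2(\Pi)$. By \eqref{kry} and H\"older's inequality,
$$Y_n\le C(1+Y_n)^{1/2}+C+C\|g\|_{L^{q_0'}}(1+Y_n)^{1/q_0}.$$
As $q_0>1$, the sequence $Y_n$ is bounded. Hence $u_n$ is bounded in $L^{q_0}(\Pi)$, and $A_n(\cdot,u_n)$ is bounded in $L^1(\Pi)\cap L^{q_1}(\Pi)$. Furthermore, $B_n(\cdot,u_n)$ is bounded in $L^1(\Pi)$ and equi-integrable, since it is dominated by $(\Lambda+g_n)u_n$.

Using \eqref{weak} with cutoffs at scale $R\to\infty$, we see that the measures $u_n(t)dx$ are tight, uniformly in $n$ and $t$. For each $\varphi\in C_0^\infty$, the functions $t\mapsto\int\varphi u_n(t)$ are equicontinuous. Along a subsequence, therefore, $u_n(t)dx\to\mu_t$ weakly for every $t$, where $(\mu_t)$ is a weakly continuous curve of probability measures starting at $\mu_0$. Also $u_n\wto u$ in $L^{q_0}(\Pi)$, and $\mu_t=u(t)dx$ for a.e.\ $t$.

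\smallskip\noindent{\it Step 3: blow-up.} We may assume that $u_n$ generates a Young measure $(\nu_z)$. By \eqref{conv}, the sequence $V^n=(u_n,A_n(\cdot,u_n))$ generates the image $\hat\nu_z$ of $\nu_z$ under $r\mapsto(r,A(z,r))$. We claim that $\nu_z$ is admissible for $A(z,\cdot)$ for a.e.\ $z$.

Let $q=\min(q_0,q_1)$ and $B^n=B_n(\cdot,u_n)$. For this step, we mollify $V^n$ and $B^n$ at a scale so small that $V^n$ changes by at most $1/n$ in $L^q$. The bounds, the signs and the Young measure are preserved, and $\sL V^n=-\dv B^n$ on each compact subset of $\Pi$ for large $n$. Passing to a subsequence, $(|V^n|^q+|B^n|)dz$ converges vaguely to a finite measure $\pi$.

Almost every $z_0=(t_0,x_0)\in\Pi$ has the following two properties with respect to cylinders. The upper density of $\pi$ at $z_0$ is finite, and $z_0$ is a Lebesgue point of $z\mapsto\int f\,d\hat\nu_z$ for all $f$ in a countable dense set of continuous functions with compact support. Fix such a point and $\varrho_j\downarrow0$. On $K$, set
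\begin{align*}
V_j(t,x)&=V^{n_j}(t_0+\varrho_j^2t,x_0+\varrho_jx),\\
B_j(t,x)&=-\varrho_jB^{n_j}(t_0+\varrho_j^2t,x_0+\varrho_jx).
\end{align*}
If $n_j$ increases fast enough, the first property gives \eqref{ad1} and $\|B_j\|_{L^1}=O(\varrho_j)$, hence \eqref{ad2}. The second gives \eqref{ad3} with $\nu=\nu_{z_0}$. This proves the claim.

\smallskip\noindent{\it Step 4: the limit.} By Proposition \ref{rig} and (H2), for a.e.\ $z$ both $A(z,\cdot)$ and $B(z,\cdot)$ are affine on the convex hull of $\supp\nu_z$. Since $u(z)=\int r\,d\nu_z$, equi-integrability and \eqref{conv} give
$$A_n(\cdot,u_n)\wto\int A(\cdot,r)\,\nu_\cdot(dr)=A(\cdot,u),\qquad B_n(\cdot,u_n)\wto B(\cdot,u)$$
in $L^1((0,T)\times\{|x|<R\})$ for every $R$. The limits are in $L^1(\Pi)$ by Step 2. We can thus pass to the limit in \eqref{weak}.\eop

If $A(z,\cdot)$ is constant on no interval, for a.e.\ $z$, then each $\nu_z$ is a Dirac measure and the subsequence converges strongly in $L^1(\Pi)$.

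The next result uses only the $L^1$-contraction and translation argument of \cite[Section 3.2]{BR20}. We include it to cover the second case of that paper.

\begin{theorem}\label{t2}
Assume {\rm(H$'$)} and $\mu_0=u_0dx$. Then \eqref{fpe} has a probability solution $u\in C([0,T];L^1)$.
\end{theorem}

\pf Construct $u_n$ as in Step 1 above. The coefficients $a_n,b_n$ are now uniformly bounded and independent of $x$. Hence $v=u_n(\cdot,\cdot+h)$ solves the same equation as $u_n$. Test the equation for $y=u_n-v$ with $\Theta_\delta'(y)=\max\{-1,\min\{1,y/\delta\}\}$, where $\Theta_\delta(0)=0$ and $\delta<1$. Since $\partial_rA_n\ge I/n$, and $\partial_rA_n$ and $B_n$ are Lipschitz in $r$, Young's inequality gives
$$\frac d{dt}\int\Theta_\delta(y)\,dx\le C_n\int_{\{|y|<\delta\}}|y|\,(1+|\nabla v|^2)\,dx.$$
Integrating in time and letting $\delta\to0$, we get
$$|u_n(t,\cdot+h)-u_n(t)|_1\le|u_0(\cdot+h)-u_0|_1.$$
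Tightness and weak equicontinuity hold as in Step 2. By the Kolmogorov--Riesz theorem, all the functions $u_n(t)$ lie in a compact subset of $L^1$. So a subsequence converges in $C([0,T];L^1)$, and \eqref{conv} lets us pass to the limit in \eqref{weak}.\eop

\subsection{Nonexistence}

We first show that the condition on $B$ in (H2) cannot be omitted.

\begin{proposition}\label{flat}
Let $d\ge1$ and $A(r)=\beta(r)I$, where $\beta$ is continuous and nondecreasing and $\gamma r\le\beta(r)\le\Lambda r$. If $\beta$ is constant on some interval, there are a bounded Borel drift $b(x,r)$, continuous in $r$, and a bounded probability density $u_0$ for which \eqref{fpe} has no probability solution.
\end{proposition}

\pf Let $\beta=c>0$ on $[r_1,r_2]$, and fix $r_3\in(r_1,r_2)$. Put
$$\beta_0(x)=c\exp\big(-(|x|/R-1)^+\big).$$
Let $u_0=r_3$ for $|x|\le R$, and $u_0=\min\{r:\beta(r)=\beta_0(x)\}$ for $|x|>R$. Then $\beta(u_0)=\beta_0$ and $\beta_0/\Lambda\le u_0\le\beta_0/\gamma$. Choose $R$ so that $\int u_0=1$.

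Let $F\subset\{|x|<R\}$ be the product of a compact nowhere dense set of positive measure in the variable $x_1$ and a cube in the other variables. Take $f\in C_0^\infty((r_1,r_2))$ with $f(r_3)\ne0$. With $\ell=\beta_0/(4\Lambda)$, define
$$B(x,r)=\min\{1,r/\ell(x)\}\nabla\beta_0(x)+1_F(x)f(r)e_1.$$
Since $|\nabla\beta_0|\le\beta_0/R$, the drift $b=B/r$ is bounded. Suppose that $u$ is a probability solution.

We first show that $u\in L^2(\Pi)$, by the duality estimate of \cite{PS}. Let $H=H^{-1}(\R^d)$, with the scalar product given by $(1-\Delta)^{-1}$, and denote spatial mollification by a superscript $\ep$. We have $\gamma u^\ep\le\beta(u)^\ep\le\Lambda u^\ep$ and $|B(\cdot,u)^\ep|\le Cu^\ep$. Hence
$$\frac12\frac d{dt}\|u^\ep\|_H^2+\gamma|u^\ep|_2^2\le C|u^\ep|_2\|u^\ep\|_H,$$
and Gronwall's lemma gives the assertion.

Next we obtain the energy identity. Extend $\beta$ as an odd function, and let $\Phi'=\beta$, $\Phi(0)=0$. The functional $\mathcal E(v)=\int\Phi(v)$ on $L^2$, extended by $+\infty$, is convex and lower semicontinuous on $H$. Its subdifferential is $(1-\Delta)\beta(v)$, on the domain $\beta(v)\in H^1$. By \cite[Th\'eor\`eme 3.6 and Lemme 3.3]{Br}, the problem
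$$\partial_tv+(1-\Delta)\beta(v)=\beta(u)-\dv B(\cdot,u)\in L^2(0,T;H),\qquad v(0)=u_0,$$
has a solution $v\in H^1(0,T;H)$ with $\beta(v)\in L^2(0,T;H^1)$. Moreover, $\mathcal E(v)$ is absolutely continuous, with derivative $\langle\partial_tv,\beta(v)\rangle$. Now
$$\partial_t(u-v)=-(1-\Delta)(\beta(u)-\beta(v)).$$
Testing with $(1-\Delta)^{-1}(u-v)\in L^2(0,T;H^2)$ and using the monotonicity of $\beta$, we get $u=v$.

Put $y=\beta(u)-\beta_0$ and
$$\mathcal H(t)=\int\big[\Phi(u)-\Phi(u_0)-\beta_0(u-u_0)\big]dx.$$
The integrand is nonnegative, and $\mathcal H(0)=0$. Where $1_Ff(u)\ne0$ we have $y=0$, so $\nabla y=0$ a.e.\ on that set. Consequently,
\begin{align*}
\mathcal H'=\langle\partial_tu,y\rangle&=-\int|\nabla y|^2-\int(1-u/\ell)^+\nabla\beta_0\cdot\nabla y\\
&\le-\frac12\int|\nabla y|^2+\frac1{2R^2}\int_{\{u<\ell\}}\beta_0^2.
\end{align*}
Since $u_0\ge4\ell$, on $\{u<\ell\}$ the integrand of $\mathcal H$ is at least
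$$\int_\ell^{2\ell}(\beta_0-\beta(s))\,ds\ge\frac{\beta_0^2}{8\Lambda}.$$
Thus $\mathcal H'+\frac12\int|\nabla y|^2\le C\mathcal H$, and Gronwall's lemma gives $y=0$. In particular $u\ge4\ell$, and the equation reduces to
$$u(t)-u_0=-D_1\Gamma(t),\qquad \Gamma(t,x)=1_F(x)\int_0^tf(u(s,x))\,ds.$$
For a.e.\ $t$, the function $\Gamma(t,\cdot)$ therefore has a continuous version on almost every line parallel to $e_1$. On such a line it vanishes a.e.\ in a dense open set, so it vanishes identically. Hence $u=u_0$. But then $\Gamma(t)=tf(r_3)1_F\ne0$, a contradiction.\eop

The second example shows that the bound on $m$ cannot be lowered. It adapts the removable singularity argument of Brezis and Friedman \cite{BF} to an anisotropic matrix.

\begin{proposition}\label{fast}
Let $d\ge2$ and $0<m<1-1/d$. There is a bounded, Borel, uniformly elliptic matrix $S(x)$ such that \eqref{fpe}, with $a=(1+r)^{m-1}S(x)$, $b=0$ and $\mu_0=\delta_0$, has no probability solution.
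\end{proposition}

\pf Let $p=1/(1-m)<d$. Choose $k\in(1,2)$ and $\tau\in(0,2)$ with $k+\tau<d/p$. Let $S(x)$ have the eigenvalue $1$ in the direction of $x$, and the eigenvalue $(k-1)/(d-1)$ on $x^\perp$. For $\varphi_\delta=(\delta^2+|x|^2)^{1-k/2}$,
$$0\le S:D^2\varphi_\delta=k(2-k)\delta^2(\delta^2+|x|^2)^{-1-k/2}\le C\delta^\tau|x|^{-k-\tau}.$$
Suppose that $u$ is a probability solution. As $a$ and the derivatives of $\varphi_\delta$ are bounded, \eqref{weak} extends to $\varphi_\delta$. Use $u(1+u)^{m-1}\le u^m$ and H\"older's inequality on $\{|x|<1\}$, and $u(1+u)^{m-1}\le u$ elsewhere. Since $(k+\tau)p<d$, this gives
$$\int\varphi_\delta\,d\mu_t\le\delta^{2-k}+Ct\delta^\tau.$$
Letting $\delta\to0$, we find that $\mu_t=\delta_0$ for all $t$. This measure has no density.\eop

\section{Weak solutions of the McKean--Vlasov SDE}

Combining Section \ref{s2} with Theorems \ref{t1} and \ref{t2} gives the main result.

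\begin{theorem}\label{main}
Suppose that $a=\sigma\sigma^T$ and $b$ satisfy {\rm(H1)--(H3)} and $\mu_0$ is any probability measure, or that they satisfy {\rm(H$'$)} and $\mu_0$ has a density. Then \eqref{sde} has a weak solution $X$. Its marginal laws $\mathcal L_{X(t)}$, $0\le t\le T$, are the probability solution constructed in Theorem {\rm\ref{t1}} or Theorem {\rm\ref{t2}}, respectively.
\end{theorem}

\begin{remark}\rm
\begin{itemize}
\item[(i)] The nondegenerate hypotheses of \cite{BR20} imply (H1)--(H3) with $m=1$, $g=0$ and $r_*=\infty$. The degenerate ones imply (H$'$).
\item[(ii)] Case (b) of (H3) includes the form of diffusion matrix in \cite{BLR}, and the equation $\partial_tu=D^2\!:\!(S(t,x)u^m)-\dv(b(t,x,u)u)$ with $m\ge1$ and $S$ bounded, measurable and uniformly elliptic. For more regular coefficients, \cite{BR23b,BLR,W} also prove uniqueness, and \cite{CK} develops an $L^1$ theory of degenerate anisotropic equations. Our theorem does not replace those results.
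\item[(iii)] Let $A=\beta(r)I$, with $\beta$ continuous and nondecreasing and $\gamma r\le\beta(r)\le\Lambda r$. By Theorem \ref{main} and Proposition \ref{flat}, equation \eqref{sde} has a weak solution for all initial laws and all bounded Borel drifts continuous in $r$ {\it if and only if} $\beta$ is strictly increasing.
\end{itemize}
\end{remark}

\begin{remark}\rm
Three limitations are already present when the coefficients do not depend on the law. Uniqueness in law may fail for $d\ge3$ \cite{N}. The law at a given positive time may be singular \cite{FK}, so the densities in \eqref{sde} can only be required for a.e.\ $t$. Finally, for $m=1$ and $d\ge2$, the space $L^{d+1}$ for $g$ cannot be replaced by $L^p$ with $p<d+1$ \cite[Example 2.1]{K21}.
\end{remark}

\begin{remark}\label{open}\rm
For $d\ge2$, we do not know whether (H3) can be replaced by the sole assumption that $A(z,r)-A(z,s)$ is positive definite for $r>s$. Our proof needs the regularity in (H3)(a) at one endpoint of the range of the Young measure, and it uses the linear growth $m=1$ in that case. The endpoint $m=1-1/d$ is also left undecided.
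\end{remark}

\end{document}
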